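\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ux}{\underline{x}}
\newcommand{\So}{\mbox{\rm (S$_0$)}}
\newcommand{\Si}{\mbox{\rm (S$_\infty$)}}

\title[A fibre theorem for Lyapunov functions]{A fibre theorem for sum of squares Lyapunov functions and the converse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A loose analogue of Schm\"udgen's fibre theorem for moment problems is proved for Lyapunov functions. A polynomial vector field is shown to have a Lyapunov polynomial $W$ for which $W$ and $-\dot W$ are sums of squares if and only if it is globally asymptotically stable and has sum of squares certificates at the equilibrium and at infinity. Neither certificate follows from the existence of a Lyapunov polynomial. An explicit planar example answers a question of Ahmadi and Parrilo in the negative for every dimension $d\geq 2$. For $d\geq 3$ the answer is negative even locally and even if a quadratic Lyapunov function exists. Finally, the certificate at infinity is shown to imply that global sum of squares bounds for time averages are sharp.
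\end{abstract}

\maketitle

\textbf{Key words:} sums of squares, Lyapunov function, fibre theorem, real algebraic geometry

\section{Introduction}

This paper is about the converse problem for sum of squares Lyapunov functions. Since the thesis of P.A. Parrilo \cite{parrilo}, a standard way to prove that a polynomial vector field is stable has been to search by semidefinite programming for a Lyapunov polynomial $W$ such that $W$ and $-\dot W$ are sums of squares. A globally asymptotically stable field need not have a Lyapunov polynomial at all \cite{akp}. A.A. Ahmadi and Parrilo \cite{ap1,ap2} therefore asked:
\smallskip

{\it If a Lyapunov polynomial exists, is there one, possibly of higher degree, for which $W$ and $-\dot W$ are sums of squares?}
\smallskip

\noindent
They proved this for homogeneous vector fields, and for planar fields provided that the given Lyapunov polynomial has a positive definite leading form. For exponentially stable systems on bounded regions, M.M. Peet \cite{peet} constructed Lyapunov polynomials, and Peet and A. Papachristodoulou \cite{pp} showed that $W$ can be taken to be a sum of squares. To the best of our knowledge the question has remained open in every dimension $d\geq 2$.

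Our approach has a parallel in the fibre theorem of K. Schm\"udgen \cite{schm2003}, see also T. Netzer \cite{netzer}, which reduces a moment problem to the fibres of bounded polynomials. In \cite{schm2015} this theorem was extended to finitely generated algebras, so that bounded rational functions may be adjoined. New fibres can appear in this process, such as a sphere over the origin. For a proper polynomial $V\geq 0$ the relevant bounded function is $h=(1+V)^{-1}$. Its fibres are the compact level sets of $V$, together with a fibre $h=0$ at infinity. The fibre theorem concerns the closure of a cone, whereas we need exact identities, so we cannot simply quote it. We argue in two main steps instead. Boundedness is converted into an algebraic inequality by the Positivstellensatz (Lemma \ref{domination}), and certificates on different parts of the base are joined by functions of one variable (Proposition \ref{gluing}).

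In Section \ref{fibresection} this leads to a necessary and sufficient condition for the existence of a sum of squares Lyapunov function (Theorem \ref{fibrethm}). Apart from stability, there is one condition at the equilibrium and one at infinity. It yields a converse theorem for a large class of non-homogeneous fields in all dimensions (Corollary \ref{converse}). In Section \ref{planesection} we answer the question of Ahmadi and Parrilo by a planar field for which the condition at infinity fails (Theorem \ref{planethm}). In Section \ref{spacesection} we show that in dimension three either condition can fail although $\|x\|^2$ is a Lyapunov function (Theorem \ref{spacethm}). The dimensions in these results are optimal (Corollary \ref{dimensions}). Section \ref{averagesection} contains an application to time averages (Theorem \ref{averagethm}).

We collect some notation. We write $\R[\ux]=\R[x_1,\dots,x_d]$, and $\R[[\ux]]$ for the ring of formal power series. The ideal of $\R[\ux]$ generated by $x_1,\dots,x_d$ is $\fm$, and $\Sigma$ is the cone of sums of squares in $\R[\ux]$. The relation $a\preceq b$ means $b-a\in\Sigma$; it is preserved under multiplication by elements of $\Sigma$. A polynomial $\theta\in\R[t]$ which is nonnegative on $[0,\infty)$ has the form $s_0+ts_1$ with sums of squares $s_0,s_1$. Hence
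\begin{align}\label{onevariable}
\theta(V)\in\Sigma\quad\text{if } V\in\Sigma \text{ and } \theta\geq 0 \text{ on } [0,\infty).
\end{align}
A polynomial $V$ is {\it proper} if $V(x)\to+\infty$ as $\|x\|\to\infty$. A function is {\it positive definite} if it vanishes at the origin and is positive elsewhere. For a polynomial vector field $F=(F_1,\dots,F_d)$ we denote the flow by $\varphi_s$ and put $\dot u=\sum_j F_j\,\partial_j u$. We freely use the Positivstellensatz, the real Nullstellensatz and the {\L}ojasiewicz inequality, see \cite{bcr} or \cite{marshall}.

\section{A fibre theorem for Lyapunov functions}\label{fibresection}

In this section $F$ is a polynomial vector field on $\R^d$. Whenever stability of the origin is under discussion, we assume $F(0)=0$.

\begin{dfn}
A {\rm Lyapunov polynomial} for $F$ is a proper polynomial $W$ such that $W$ and $-\dot W$ are positive definite. It is an {\rm sos Lyapunov polynomial} if, in addition, $W\in\Sigma$ and $-\dot W\in\Sigma$.
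\end{dfn}

\begin{dfn}
The field $F$ has\\
$\bullet$ {\rm property} \So\ if there is a polynomial $U$ with $U(0)=0$ such that $U$ and $-\dot U$ are positive on a punctured neighbourhood of $0$ and are sums of squares in $\R[[\ux]]$,\\
$\bullet$ {\rm property} \Si\ if there are a proper $V\in\Sigma$ and numbers $N\in\N_0$, $\lambda>0$, $C>0$ such that
\begin{align}\label{atinfinity}
V-C\preceq -\lambda(1+V)^N\,\dot V .
\end{align}
\end{dfn}

For $N=0$, relation (\ref{atinfinity}) is the usual certificate for an absorbing set. It prescribes no sign for $\dot V$ on the set $\{V<C\}$, and $C$ may be as large as we like. In this sense it is a condition at the fibre $h=0$. The polynomials $U$ and $V$ need not be related.

\begin{thm}\label{fibrethm}
For a polynomial vector field $F$ with $F(0)=0$ the following are equivalent:\\
(i) $F$ has an sos Lyapunov polynomial.\\
(ii) The origin is globally asymptotically stable and $F$ has \So\ and \Si.\\
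(iii) There are $W\in\R[\ux]$ and $k\in\N$ with $W(0)=0$, $\|x\|^{2k}\preceq W$ and $\|x\|^{2k}\preceq-\dot W$.
\end{thm}

The implication (iii)$\to$(i) is trivial, and the substance of the theorem is (ii)$\to$(iii). We prepare its proof by two lemmas and a proposition. The first lemma is of a known type; its proof follows the boundedness arguments of \cite{schm1991}, \cite{bw} and \cite{marshall2001}.

\begin{lem}\label{domination}
Let $V\in\Sigma$ be proper. For each $f\in\R[\ux]$ there are $c>0$ and $l\in\N$ such that $f\preceq c(1+V)^l$.
\end{lem}
\begin{proof}
Put $r=1+\|x\|^2$. From $\pm 2x^\alpha\preceq 1+x^{2\alpha}$ we see that every polynomial is dominated, with respect to $\preceq$, by a multiple of a power of $r$. If $a,b\in\Sigma$ and $a\preceq b$, then $a^n\preceq b^n$ for all $n$. So it suffices to treat $f=r$.

The semi-algebraic function $t\mapsto\max\{r(x):V(x)\leq t\}$ grows at most polynomially. Hence $r<w$ on $\R^d$ for some positive multiple $w$ of a power of $1+V$. By the Positivstellensatz, $s(w-r)=1+\sigma$ with $s,\sigma\in\Sigma$. Then $(1+\sigma)(w-r)=s(w-r)^2\in\Sigma$. Since $w,r\in\Sigma$, it follows that $(1+\sigma)(w^n-r^n)\in\Sigma$ for all $n\in\N$. Choose $e\in\N$ and $c_1>0$ with $1+\sigma\preceq c_1r^e$, and put $y=c_1w^{e+1}$. Then
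$$
r^{e+1}\preceq(1+\sigma)r^{e+1}\preceq(1+\sigma)w^{e+1}\preceq y\,r^e .
$$
Applying this $e$ times we get $r^{2e}\preceq y^er^e\preceq\frac12(y^{2e}+r^{2e})$. Thus $r\preceq r^{2e}\preceq y^{2e}$.
\end{proof}

The next proposition extends certificates from a compact set to all of $\R^d$. The device of adding high powers which are negligible on a compact set is familiar from \cite{ln}. Here the added term has to be a derivative along $F$.

\begin{prop}\label{gluing}
Suppose that (\ref{atinfinity}) holds with a proper $V\in\Sigma$, and let $\cT=\Sigma+(C+4-V)\Sigma$. Let $t_0\in[0,C]$, $k\in\N_0$ and $\mu(t)=(t-t_0)^{2k}$. Given $q_1,q_2\in\cT$ and $\varepsilon>0$, there is a polynomial $\Phi\in\R[t]$ with $\Phi(t_0)=0$ such that $Y=\Phi(V)$ satisfies
$$
q_1+\varepsilon\mu(V)+Y\in\Sigma,\qquad q_2+\varepsilon\mu(V)-\dot Y\in\Sigma .
$$
\end{prop}
\begin{proof}
Write $q_j=\sigma_j+\tau_j(C+4-V)$ with $\sigma_j,\tau_j\in\Sigma$. By Lemma \ref{domination} there are $c,l$ such that $\tau_j\preceq c(1+V)^l$ for $j=1,2$. For $n\in\N$ set
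$$
\omega(t)=\mu(t)\Big(\frac{t}{C+3}\Big)^n,\qquad \theta(t)=c(1+t)^l\omega(t).
$$
Note that $\mu\geq 1$ on $[C+1,\infty)$. We fix $n$ so large that $\omega(t)\geq t-C-4$ on $[0,\infty)$ and
\begin{align}\label{thetasmall}
\theta\leq\tfrac{\varepsilon}{2}\,\mu\quad\text{on }[0,C+2].
\end{align}
By (\ref{onevariable}) we have $\tau_j(V-C-4)\preceq\tau_j\,\omega(V)\preceq\theta(V)$. Therefore
\begin{align}\label{qtheta}
-\theta(V)\preceq q_j,\quad j=1,2 .
\end{align}
For $m\in\N$ we now define
$$
\psi(t)=\mu(t)\Big(\frac{t}{C+1}\Big)^m,\qquad \Phi(t)=\lambda\int_{t_0}^t(1+s)^N\psi(s)\,ds .
$$
We claim that for large $m$
\begin{align}\label{twoinequalities}
\varepsilon\mu-\theta+\Phi\geq 0\quad\text{and}\quad\varepsilon\mu-\theta+(t-C)\psi\geq 0\quad\text{on }[0,\infty).
\end{align}
Let first $t\in[0,C]$. Since $\mu(s)\leq\mu(t)$ for $s$ between $t_0$ and $t$, both $|\Phi(t)|$ and $|(t-C)\psi(t)|$ are at most $c_2(\frac{C}{C+1})^m\mu(t)$, with $c_2$ independent of $m$ and $t$. So (\ref{thetasmall}) gives the claim there. On $[C,C+2]$ both $\Phi$ and $(t-C)\psi$ are nonnegative, and (\ref{thetasmall}) applies again. For $t\geq C+2$ we have
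$$
(t-C)\psi(t)\geq\Big(\frac{t}{C+1}\Big)^m,\qquad \Phi(t)\geq\frac{\lambda}{2}\Big(\frac{t-1/2}{C+1}\Big)^m .
$$
For large $m$ these bounds exceed the fixed polynomial $\theta$ on the whole half-line $[C+2,\infty)$. This proves (\ref{twoinequalities}).

Multiplying (\ref{atinfinity}) by $\psi(V)\in\Sigma$ we obtain $(V-C)\psi(V)\preceq-\dot Y$. Both assertions now follow from (\ref{qtheta}), (\ref{twoinequalities}) and (\ref{onevariable}).
\end{proof}

\begin{lem}\label{stability}
Let $q\in\fm$ be positive on a punctured neighbourhood of $0$ and a sum of squares in $\R[[\ux]]$. If $n$ is large enough, then $q+r$ is a sum of squares in $\R[[\ux]]$ for all $r\in\fm^n$.
\end{lem}
\begin{proof}
Choose $b=\delta-\|x\|^2$ with $\delta>0$ so that $0$ is the only zero of $q$ in the ball $\{b\geq0\}$. By the Positivstellensatz there is an $m$ such that $-x_j^{2m}\in\Sigma+b\,\Sigma+q^2\R[\ux]$ for all $j$. Let $\cP=\sum\R[[\ux]]^2+q^2\R[[\ux]]$. The set $\cP\cap-\cP$ is an ideal of $\R[[\ux]]$. As $b$ is a square in this ring, the ideal contains all $x_j^{2m}$, hence $\fm^n$ for large $n$. So each $r\in\fm^n$ equals $\sigma+q^2a$, where $a\in\R[[\ux]]$ and $\sigma$ is a sum of squares. Then $q+r=\sigma+q(1+qa)$, and $1+qa$ is a square in $\R[[\ux]]$.
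\end{proof}

We also need the following local-global principle of C. Scheiderer \cite[Corollary 3.17]{scheiderer2003}. For polynomials without zeros it is Schm\"udgen's theorem \cite{schm1991}.
\smallskip

{\it Let $g\in\R[\ux]$ be such that $\cK=\{g\geq0\}$ is compact, and let $q\in\R[\ux]$ be nonnegative on $\cK$ with finitely many zeros there. If $q$ is a sum of squares in the ring of formal power series at each of these zeros, then $q\in\Sigma+g\Sigma$.}
\medskip

\noindent{\it Proof of Theorem \ref{fibrethm}.}
(i)$\to$(ii): Let $W$ be an sos Lyapunov polynomial and $p=-\dot W$. The origin is globally asymptotically stable by Lyapunov's theorem, and \So\ holds with $U=W$. Since $W$ vanishes at the only real zero of $p$, the real Nullstellensatz gives $W^{2m}\preceq ap$ for some $m\in\N$ and $a\in\R[\ux]$. By Lemma \ref{domination}, $a\preceq\lambda(1+W)^N$ for suitable $\lambda$ and $N$. Using $p\in\Sigma$ and (\ref{onevariable}) we obtain
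$$
W-1\preceq W^{2m}\preceq\lambda(1+W)^Np .
$$
This is (\ref{atinfinity}) with $V=W$ and $C=1$.

(ii)$\to$(iii): Let $U$ and $V,N,\lambda,C$ be given by \So\ and \Si. Put $t_0=V(0)$ and $\cK=\{V\leq C+4\}$. Evaluating (\ref{atinfinity}) at the origin shows that $t_0\in[0,C]$. We fix $k\in\N$ so large that Lemma \ref{stability} applies to $U$ and $-\dot U$ with $n=2k$, and that both polynomials are at least $\|x\|^{2k}$ near $0$.

First we correct $U$ on $\cK$, using a classical construction and a weighted approximation similar to that in \cite{peet}. Choose $\delta>0$ such that $\dot U<0$ for $0<\|x\|\leq2\delta$. Take a smooth function $\chi\geq0$ which is $0$ for $\|x\|\leq\delta$ and equals $1+\dot U^2$ for $\|x\|\geq 2\delta$. Then $\chi-\dot U$ is positive definite. Define
$$
w(x)=\int_0^\infty\chi(\varphi_s(x))\,ds .
$$
By global asymptotic stability, all trajectories starting in a given compact set stay in the ball of radius $\delta$ from some common time on. Those starting close to $0$ never leave this ball. Hence $w$ is smooth, vanishes near $0$, and satisfies $\dot w=-\chi$. The function $U+w$ decreases strictly to $0$ along every nonzero trajectory, so it is positive definite. Consequently there is a $\gamma>0$ such that
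$$
U+w\geq2\gamma\|x\|^{2k}\quad\text{and}\quad-\dot U-\dot w\geq2\gamma\|x\|^{2k}\quad\text{on }\cK .
$$
Let $r$ be a polynomial which approximates the smooth function $\|x\|^{-2k}w$ and its first derivatives on $\cK$ with error at most $\eta$. Put $U_1=U+\|x\|^{2k}r$. Since $F(0)=0$, the difference $U_1-U-w$ and its derivative along $F$ are $O(\eta\|x\|^{2k})$ on $\cK$. So for small $\eta$ both $U_1$ and $-\dot U_1$ are at least $\gamma\|x\|^{2k}$ on $\cK$.

Let $\mu(t)=(t-t_0)^{2k}$. Then $\mu(V)\in\fm^{2k}$, so for small $\varepsilon>0$ the polynomials
$$
q_1=U_1-\varepsilon\|x\|^{2k}-\varepsilon\mu(V),\qquad q_2=-\dot U_1-\varepsilon\|x\|^{2k}-\varepsilon\mu(V)
$$
are positive on $\cK\setminus\{0\}$. Differentiation along $F$ maps $\fm^{2k}$ into itself. Therefore $q_1-U$ and $q_2+\dot U$ belong to $\fm^{2k}$, and $q_1,q_2$ are sums of squares in $\R[[\ux]]$ by Lemma \ref{stability}. By the local-global principle, $q_1,q_2\in\Sigma+(C+4-V)\Sigma$.

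Now take $Y$ from Proposition \ref{gluing} and put $W=\varepsilon^{-1}(U_1+Y)$. Then $W(0)=0$, $\|x\|^{2k}\preceq W$ and $\|x\|^{2k}\preceq-\dot W$. \hfill$\Box$
\medskip

The following criteria make the theorem easy to apply.

\begin{lem}\label{criteria}
(i) If $F(0)=0$ and all eigenvalues of the Jacobian $DF(0)$ have negative real parts, then $F$ has \So.\\
(ii) If $d\leq2$ and $F$ has a Lyapunov polynomial, then $F$ has \So.\\
(iii) If there is a nonconstant polynomial $V$ such that the leading forms of $V$ and $-\dot V$ are positive definite, then $F$ has \Si.
\end{lem}
\begin{proof}
(i): Let $U$ be a quadratic Lyapunov function of the linearized field. Then $-\dot U=x^{\sf T}A(x)x$ with a symmetric polynomial matrix $A$ such that $A(0)$ is positive definite. Such a matrix has a Cholesky factorization over $\R[[\ux]]$.

(ii): Nonnegative analytic germs in at most two variables are sums of squares of analytic germs \cite{br}.

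(iii): Replacing $V$ by $V^2$, we may assume that $V\in\Sigma$. For large $C_1$ the polynomial $f=C_1-V-(1+V)\dot V$ is positive on $\R^d$, and its leading form is positive definite. So the homogenizations of $f$ and $1+V$ are positive definite forms. By \cite{scheiderer2012}, the product of a positive definite form with a sufficiently high power of another nonconstant one is a sum of squares. Hence $(1+V)^nf\in\Sigma$ for some $n\in\N$. There is a $C>0$ with $(1+t)^n(C_1-t)\leq C-t$ on $[0,\infty)$. By (\ref{onevariable}), $V-C\preceq-(1+V)^{n+1}\dot V$.
\end{proof}

\begin{cor}\label{converse}
Suppose that $F$ satisfies the assumptions of Lemma \ref{criteria}(i) and (iii). Then the origin is globally asymptotically stable if and only if $F$ has an sos Lyapunov polynomial.
\end{cor}

Note that this corollary assumes neither homogeneity nor the existence of a Lyapunov polynomial.

\begin{exa}\label{fluid}
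{\rm Let $F(x)=Ax+Q(x)$, where $Q$ is homogeneous quadratic and $x\cdot Q(x)=0$. Suppose that the symmetric part of $A+DQ(a)$ is negative definite for some $a\in\R^d$. Then Lemma \ref{criteria}(iii) applies with $V=\|x-a\|^2$. The Lorenz system with positive parameters is of this kind, and so are many Galerkin models of fluid flows. The search for sos Lyapunov polynomials of such models was proposed in \cite{gc}. By Corollary \ref{converse}, this search succeeds in some degree whenever the origin is linearly exponentially stable and globally attracting.}
\end{exa}

\section{A counterexample in the plane}\label{planesection}

Throughout this section $x,y$ are the coordinates of $\R^2$, and
$$
z:=y^2-x^3,\qquad p:=1+x+z^2,\qquad V:=x^2+z^6 .
$$
We consider the vector field
\begin{align}\label{planefield}
\dot x=12\,yz^5-2xp,\qquad \dot y=18\,x^2z^5-2x-3yp .
\end{align}
The next theorem solves the problem of Ahmadi and Parrilo.

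\begin{thm}\label{planethm}
The polynomial $V$ is a Lyapunov polynomial for (\ref{planefield}), and the Jacobian at the origin has the eigenvalues $-2$ and $-3$. But if $W\in\R[x,y]$ is nonconstant and $\alpha,\beta\in\R$, then
$$
\alpha+\beta x^2-\dot W\notin\Sigma .
$$
In particular, (\ref{planefield}) has no sos Lyapunov polynomial.
\end{thm}

By Theorem \ref{fibrethm} and Lemma \ref{criteria}(i), the obstruction must lie at infinity. We begin by describing the algebra which belongs to this fibre.

Since $z$ is monic of degree two in $y$, the elements $x^iy^jz^k$ with $i,k\in\N_0$ and $j\in\{0,1\}$ form a basis of $\R[x,y]$. We give $x^iy^jz^k$ the weight $6i+9j+2k$. For $u\neq 0$ let $\delta(u)$ be the largest weight which occurs in the expansion of $u$. The {\it leading part} $\overline u$ is obtained by keeping the terms of weight $\delta(u)$ and replacing $x^iy^jz^k$ by $t^{2i+3j}\zeta^k$. It is a nonzero element of
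$$
\cG:=\R[t^2,t^3,\zeta]\subseteq\R[t,\zeta],
$$
and it is homogeneous of weight $\delta(u)$ if $t$ has weight $3$ and $\zeta$ has weight $2$.

In the relation $y^2=x^3+z$ the term $z$ has lower weight than the others. Hence $\overline{u_1u_2}=\overline u_1\overline u_2$, and $\cG$ is the graded algebra associated with $\delta$. Squares of real polynomials cannot cancel. Therefore
\begin{align}\label{leadingsos}
0\neq u\in\Sigma\quad\text{implies}\quad\overline u\in\sum\cG^2 .
\end{align}
We have $\delta(V)=12$ and $\overline V=v:=t^4+\zeta^6$. The functions $u\,(1+V)^{-k}$ with $\delta(u)\leq12k$ are bounded on $\R^2$, and $\cG$ plays the role of the homogeneous coordinate ring of their fibre at infinity. What matters for us is that $t\notin\cG$.

Define a derivation of $\R[t,\zeta]$ by $D=6\zeta^5\partial_t-4t^3\partial_\zeta$.

\begin{lem}\label{rigidplane}
Let $f\in\R[t,\zeta]$ be weighted homogeneous. If $Df$ does not change sign on $\R^2$, then $f=cv^k$ with $c\in\R$ and $k\in\N_0$.
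\end{lem}
\begin{proof}
We have $Dv=0$, and $D$ vanishes only at the origin. So the oval $\{v=1\}$ is a periodic orbit of $D$. The function $f$ is monotone along this orbit, hence equal to a constant $c$ on it. If $f$ has weight $m$, then $f^{12}=c^{12}v^m$ by homogeneity. Since $v$ is squarefree, either $c=0$ or $12$ divides $m$.
\end{proof}

\noindent{\it Proof of Theorem \ref{planethm}.}
Let $H=V_y\partial_x-V_x\partial_y$ and $E=2x\partial_x+3y\partial_y$. Then (\ref{planefield}) says that $\dot u=Hu-p\,Eu$. Since $HV=0$ and $Ez=6z$, we get
$$
\dot V=-p\,(4x^2+36z^6).
$$
Clearly $p\geq1$ for $x\geq0$. For $x<0$ we have $z\geq|x|^3$, so $p\geq1-|x|+x^6>0$. Further, $V$ is positive definite and proper. Thus $V$ is a Lyapunov polynomial. The linearized field is $\dot x=-2x$, $\dot y=-2x-3y$.

Next we determine how $E$ and $H$ act on leading parts. The basis elements are eigenvectors of $E$, so $E$ does not increase $\delta$. From
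$$
Hx=12yz^5,\qquad Hy=18x^2z^5-2x,\qquad Hz=-4xy
$$
we see that $H$ increases $\delta$ by at most $13$. The induced derivation of $\cG$ maps $t^2$, $t^3$, $\zeta$ to $12t^3\zeta^5$, $18t^4\zeta^5$, $-4t^5$, so it equals $t^2D$. Finally, $\delta(p)=6$ and $\overline p=t^2$.

Let $W$ be nonconstant and assume that $g:=\alpha+\beta x^2-\dot W\in\Sigma$. As long as the leading part is a multiple of a power of $v$, we subtract the same multiple of the corresponding power of $V$. This leads to a decomposition $W=\Phi(V)+u$ with $\Phi\in\R[s]$, where either $u=0$ or $\overline u$ is not a multiple of a power of $v$. Then
\begin{align}\label{gplane}
g=\Phi'(V)\,p\,(4x^2+36z^6)-Hu+p\,Eu+\alpha+\beta x^2 .
\end{align}
If $u\neq0$, then $t^2D\overline u$ takes both signs by Lemma \ref{rigidplane}. In this case $\delta(Hu)=\delta(u)+13$. This exceeds the weights of $p\,Eu$ and $\alpha+\beta x^2$, which are at most $\delta(u)+6$ and $12$. By (\ref{leadingsos}), $\overline g$ is nonnegative, so it cannot be $-t^2D\overline u$. Hence, whether or not $u=0$, the polynomial $\Phi$ has a degree $k\geq1$, and $Hu$ has weight at most $12k+6$, which is the weight of the first summand in (\ref{gplane}).

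Let $c\neq0$ be the leading coefficient of $\Phi$. The part of weight $12k+6$ of $g$ is
$$
\ell=t^2\big(ck\,v^{k-1}(4t^4+36\zeta^6)-Df\big),
$$
where $f=\overline u$ if $u\neq0$ and $\delta(u)=12k-7$, and $f=0$ otherwise. Since $f\in\cG$ has no term linear in $t$, the polynomial $Df$ vanishes for $t=0$. Therefore
\begin{align}\label{ell}
\ell\equiv36\,ck\,\zeta^{6k}\,t^2\pmod{t^3}.
\end{align}
In particular $\ell\neq0$, so $\ell=\overline g$. By (\ref{leadingsos}), $\ell=\sum_jg_j^2$ with $g_j\in\cG$. Setting $t=0$ shows that each $g_j$ is divisible by $t$. An element of $\cG$ which is divisible by $t$ is divisible by $t^2$. Thus $t^4$ divides $\ell$, which contradicts (\ref{ell}). \hfill$\Box$
\medskip

{\bf Remarks.}
1. The ordinary leading form of $V$ is $x^{18}$. So the assumption on the leading form in the planar theorem of \cite{ap2} cannot be omitted.

2. That $x$ is nonnegative on a cuspidal cubic without being a sum of squares there is classical; G. Stengle \cite{stengle} exploited a similar effect. Degree functions of the same kind as $\delta$ were used by P. Mondal and Netzer \cite{mn} to study growth on semi-algebraic sets. The point here is that the fast rotation $H$ forces every candidate $W$ to be a polynomial in $V$ up to a small error, and this error cannot supply the missing element $t$.

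\section{Quadratic Lyapunov functions in dimension three}\label{spacesection}

In this section $x,y,z$ are the coordinates of $\R^3$. We put $\rho=x^2+y^2+z^2$ and
$$
E=x\partial_x+y\partial_y+z\partial_z,\qquad \xi=x^7\big(xz\,\partial_x+yz\,\partial_y-(x^2+y^2)\,\partial_z\big).
$$
Let $M(x,y)=x^4y^2+x^2y^4-3x^2y^2+1$ be the Motzkin polynomial. It is nonnegative, and $M+a$ is not a sum of squares for any $a\in\R$, see \cite[Chapter 1]{marshall}. Define
$$
p_\infty=M(x,y)+1,\qquad p_0=\rho^2\big(x^4y^2+x^2y^4-3x^2y^2z^4+z^{12}+(x^2+y^2)^4\big).
$$
Then $p_\infty\geq1$, and $p_0$ is positive definite by the inequality of the arithmetic and geometric means. Since $\xi\rho=0$, the polynomial $\rho$ is a Lyapunov polynomial for both vector fields
$$
F_\infty=\xi-p_\infty E,\qquad F_0=\xi-p_0E .
$$
For $F_\infty$ we even have $\|\varphi_s(x)\|\leq e^{-s}\|x\|$ for all $s\geq 0$.

\begin{thm}\label{spacethm}
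(i) For the field $F_\infty$, let $W$ be a nonconstant polynomial and let $q$ be a polynomial whose leading form is positive off the origin. Then $-q\dot W\notin\Sigma$.\\
(ii) For the field $F_0$, let $W$ be a nonconstant formal power series. Then $-\dot W$ is not a sum of squares in $\R[[x,y,z]]$.
\end{thm}

Thus $F_\infty$ fails to have \Si, and multipliers such as $(1+\rho)^n$ do not help. The field $F_0$ fails to have \So. It does not even admit a local certificate $-\dot W=\sigma_0+\sum_j\sigma_jg_j$ with $\sigma_j\in\Sigma$ and $g_j(0)>0$.

In both cases the relevant fibre is a sphere of directions. For $F_0$ it can be described by the bounded functions $x_ix_j/\|x\|^2$ used in \cite{schm2015}. The obstruction is located at the poles of this sphere, and it is modelled on the bad points studied by C.N. Delzell \cite{delzell}.

\begin{lem}\label{rigidspace}
Let $f\in\R[x,y,z]$ be homogeneous. If $\xi f$ does not change sign on $\R^3$, then $f=c\rho^k$ with $c\in\R$ and $k\in\N_0$.
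\end{lem}
\begin{proof}
We may assume that $\xi f\leq0$. Let $P_\pm=(0,0,\pm1)$. Each open meridian of the unit sphere outside the plane $x=0$ is an orbit of $\xi$. It runs from $P_+$ to $P_-$ if $x>0$, and from $P_-$ to $P_+$ if $x<0$. So $f(P_+)\geq f\geq f(P_-)$ on one open hemisphere and $f(P_-)\geq f\geq f(P_+)$ on the other. Hence $f$ is constant on the sphere, and the assertion follows by homogeneity.
\end{proof}

\noindent{\it Proof of Theorem \ref{spacethm}.}
Note that $\xi$ raises the degree of a form by $8$, and that $\xi u$ always lies in the ideal $(x,y)^8$. For $p=p_\infty$ or $p=p_0$ and $W=\Phi(\rho)+u$ we have
\begin{align}\label{gspace}
-\dot W=2\rho\,\Phi'(\rho)\,p-\xi u+p\,Eu .
\end{align}

(i): Assume that $-q\dot W\in\Sigma$. Then the leading form of $-\dot W$ is nonnegative. Subtracting leading forms successively, we write $W=\Phi(\rho)+u$, where $u=0$ or the leading form of $u$ is not a multiple of a power of $\rho$. If $u\neq0$, then by Lemma \ref{rigidspace} the polynomial $\xi u$ has degree $\deg u+8>\deg(p_\infty Eu)$, and its leading form changes sign. Hence $\Phi$ has a degree $k\geq1$, and $\deg u+8\leq2k+6$ if $u\neq0$.

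Now we regard (\ref{gspace}) as a polynomial in $z$. The terms $\xi u$ and $p_\infty Eu$ have degree at most $2k-2$ in $z$. So the leading coefficient of $-\dot W$ with respect to $z$ is $2ck\,p_\infty$, where $c\neq0$ is the leading coefficient of $\Phi$. The leading coefficient of $q$ with respect to $z$ is a positive constant. It follows that $c(M+1)$ is a sum of squares in $\R[x,y]$, which is false.

(ii): Assume that $-\dot W$ is a sum of squares of power series. Subtracting lowest forms successively, we write $W=\Phi(\rho)+u$ with a power series $\Phi$, where $u=0$ or the lowest form of $u$ is not a multiple of a power of $\rho$. The order of $p_0$ is $10$. If $u\neq0$, then $\xi u$ has order ${\rm ord}\,u+8<{\rm ord}(p_0Eu)$, and its lowest form changes sign. Hence $\Phi$ is nonconstant. Let $c\rho^k$ be the lowest nonconstant term of $\Phi(\rho)$. The first summand in (\ref{gspace}) has order $2k+10$, so that ${\rm ord}\,u\geq2k+2$.

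Give $x,y,z$ the weights $2,2,1$. The part of lowest weight of the first summand in (\ref{gspace}) is
$$
\ell=2ck\,z^{2k+4}\big(x^4y^2+x^2y^4-3x^2y^2z^4+z^{12}\big),
$$
and its weight is $2k+16$. Every monomial of $\xi u$ has degree at least $2k+10$ and lies in $(x,y)^8$, so its weight is at least $2k+18$. The monomials of $p_0Eu$ have weight at least $16+(2k+2)$. Thus $\ell$ is the part of lowest weight of $-\dot W$, and therefore a sum of squares of polynomials. Setting $z=1$ we find that $cM$ is a sum of squares, which is false. \hfill$\Box$

\begin{cor}\label{dimensions}
Let $d\in\N$.\\
(i) Every polynomial vector field on $\R^d$ with a Lyapunov polynomial has an sos Lyapunov polynomial if and only if $d=1$.\\
(ii) Every polynomial vector field on $\R^d$ with a Lyapunov polynomial has property \So\ if and only if $d\leq2$.\\
(iii) Every polynomial vector field on $\R^d$ with a quadratic Lyapunov polynomial has an sos Lyapunov polynomial if and only if $d\leq2$.
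\end{cor}
\begin{proof}
The positive statements hold, respectively, because nonnegative polynomials in one variable are sums of squares, by Lemma \ref{criteria}(ii), and by the planar theorem of \cite{ap2} quoted in the introduction. The negative ones follow from Theorems \ref{planethm} and \ref{spacethm} in the smallest dimension. For larger $d$ we add equations $\dot x_j=-x_j$, and we add $\sum_jx_j^2$ to the Lyapunov polynomial. A certificate for the enlarged field would restrict to one on the invariant subspace where the new variables vanish.
\end{proof}

\section{Application to time averages}\label{averagesection}

Let $F$ be a polynomial vector field whose trajectories are bounded in forward time, and let $f\in\R[\ux]$. Put
\begin{align*}
f^*&=\sup_{x\in\R^d}\,\limsup_{T\to\infty}\frac1T\int_0^Tf(\varphi_s(x))\,ds,\\
f^{\rm sos}&=\inf\{\gamma\in\R:\gamma-f-\dot W\in\Sigma\text{ for some }W\in\R[\ux]\}.
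\end{align*}
The time average of $\dot W$ along a bounded trajectory is zero, so $f^*\leq f^{\rm sos}$. This bound was proposed in \cite{cghp} and applied to the Lorenz system in \cite{goluskin}. I. Tobasco, D. Goluskin and C.R. Doering \cite{tgd} proved that the corresponding bound with $C^1$ functions on a compact invariant set is sharp. The sum of squares bound is known to be sharp if multipliers for such a set are added \cite{lakshmi}. Our results concern the original bound, which has no multipliers.

\begin{thm}\label{averagethm}
If $F$ has property \Si, then its trajectories are bounded in forward time and $f^{\rm sos}=f^*$ for all $f\in\R[\ux]$. For the field (\ref{planefield}) and $f=x^2$ we have $f^*=0$, but $f^{\rm sos}=+\infty$.
\end{thm}
\begin{proof}
By (\ref{atinfinity}), the compact set $\cK=\{V\leq C+4\}$ is forward invariant and every trajectory enters it. Let $\gamma>f^*$. We first argue as in \cite{tgd}. There is a $T>0$ such that
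$$
f_T(x):=\frac1T\int_0^Tf(\varphi_s(x))\,ds<\gamma\quad\text{for all }x\in\cK .
$$
Otherwise a weak limit of occupation measures would be an invariant probability measure $\nu$ on $\cK$ with $\int f\,d\nu\geq\gamma$. Birkhoff's theorem would then give $f^*\geq\gamma$. The smooth function
$$
w(x)=\frac1T\int_0^T(T-s)f(\varphi_s(x))\,ds
$$
satisfies $f+\dot w=f_T$. Approximating $w$ and its first derivatives on $\cK$, we find a polynomial $U$ and an $\varepsilon>0$ such that $q:=\gamma-f-\dot U-\varepsilon$ is positive on $\cK$. By Schm\"udgen's theorem, $q\in\Sigma+(C+4-V)\Sigma$. Proposition \ref{gluing}, applied with $k=0$ and $q_1=q_2=q$, yields a polynomial $Y$ such that $\gamma-f-\dot U-\dot Y\in\Sigma$. Hence $f^{\rm sos}\leq\gamma$.

All trajectories of (\ref{planefield}) converge to the origin, so $f^*=0$ for $f=x^2$. The polynomial $\gamma-x^2-\dot W$ is never in $\Sigma$: this is obvious for constant $W$ and follows from Theorem \ref{planethm} otherwise.
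\end{proof}

{\bf Remarks.}
1. Theorem \ref{averagethm} covers all fields of Example \ref{fluid}, whether or not the origin is stable. In particular, for the Lorenz system the bounds $f^{\rm sos}$ are sharp for every polynomial $f$.

2. The proofs of Theorems \ref{fibrethm} and \ref{averagethm} give no estimate for the degree of $W$. We also do not know the smallest degree of a vector field for which the converse statement fails.

\begin{thebibliography}{99}

\bibitem{akp} A.A. Ahmadi, M. Krstic and P.A. Parrilo, A globally asymptotically stable polynomial vector field with no polynomial Lyapunov function, Proc. 50th IEEE Conference on Decision and Control, 2011.

\bibitem{ap1} A.A. Ahmadi and P.A. Parrilo, Converse results on existence of sum of squares Lyapunov functions, Proc. 50th IEEE Conference on Decision and Control, 2011.

\bibitem{ap2} A.A. Ahmadi and P.A. Parrilo, Sum of squares certificates for stability of planar, homogeneous, and switched systems, IEEE Trans. Automat. Control {\bf 62} (2017), 5269--5274.

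\bibitem{bw} R. Berr and T. W\"ormann, Positive polynomials on compact sets, Manuscripta Math. {\bf 104} (2001), 135--143.

\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, Real Algebraic Geometry, Springer, Berlin, 1998.

\bibitem{br} J. Bochnak and J.-J. Risler, Le th\'eor\`eme des z\'eros pour les vari\'et\'es analytiques r\'eelles de dimension 2, Ann. Sci. \'Ecole Norm. Sup. {\bf 8} (1975), 353--363.

\bibitem{cghp} S.I. Chernyshenko, P. Goulart, D. Huang and A. Papachristodoulou, Polynomial sum of squares in fluid dynamics: a review with a look ahead, Philos. Trans. Roy. Soc. A {\bf 372} (2014), 20130350.

\bibitem{delzell} C.N. Delzell, A constructive, continuous solution to Hilbert's 17th problem, and other results in semi-algebraic geometry, Ph.D. thesis, Stanford University, 1980.

\bibitem{goluskin} D. Goluskin, Bounding averages rigorously using semidefinite programming: mean moments of the Lorenz system, J. Nonlinear Sci. {\bf 28} (2018), 621--651.

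\bibitem{gc} P.J. Goulart and S. Chernyshenko, Global stability analysis of fluid flows using sum-of-squares, Physica D {\bf 241} (2012), 692--704.

\bibitem{lakshmi} M.V. Lakshmi, G. Fantuzzi, J.D. Fern\'andez-Caballero, Y. Hwang and S.I. Chernyshenko, Finding extremal periodic orbits with polynomial optimization, with application to a nine-mode model of shear flow, SIAM J. Appl. Dyn. Syst. {\bf 19} (2020), 763--787.

\bibitem{ln} J.B. Lasserre and T. Netzer, SOS approximations of nonnegative polynomials via simple high degree perturbations, Math. Z. {\bf 256} (2007), 99--112.

\bibitem{marshall2001} M. Marshall, Extending the Archimedean Positivstellensatz to the non-compact case, Canad. Math. Bull. {\bf 44} (2001), 223--230.

\bibitem{marshall} M. Marshall, Positive Polynomials and Sums of Squares, Amer. Math. Soc., Providence, 2008.

\bibitem{mn} P. Mondal and T. Netzer, How fast do polynomials grow on semialgebraic sets?, J. Algebra {\bf 413} (2014), 320--344.

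\bibitem{netzer} T. Netzer, An elementary proof of Schm\"udgen's theorem on the moment problem of closed semi-algebraic sets, Proc. Amer. Math. Soc. {\bf 136} (2008), 529--537.

\bibitem{parrilo} P.A. Parrilo, Structured semidefinite programs and semialgebraic geometry methods in robustness and optimization, Ph.D. thesis, California Institute of Technology, 2000.

\bibitem{peet} M.M. Peet, Exponentially stable nonlinear systems have polynomial Lyapunov functions on bounded regions, IEEE Trans. Automat. Control {\bf 54} (2009), 979--987.

\bibitem{pp} M.M. Peet and A. Papachristodoulou, A converse sum of squares Lyapunov result with a degree bound, IEEE Trans. Automat. Control {\bf 57} (2012), 2281--2293.

\bibitem{scheiderer2003} C. Scheiderer, Sums of squares on real algebraic curves, Math. Z. {\bf 245} (2003), 725--760.

\bibitem{scheiderer2012} C. Scheiderer, A Positivstellensatz for projective real varieties, Manuscripta Math. {\bf 138} (2012), 73--88.

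\bibitem{schm1991} K. Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets, Math. Ann. {\bf 289} (1991), 203--206.

\bibitem{schm2003} K. Schm\"udgen, On the moment problem of closed semi-algebraic sets, J. Reine Angew. Math. {\bf 558} (2003), 225--234.

\bibitem{schm2015} K. Schm\"udgen, A general fibre theorem for moment problems and some applications, arXiv preprint, 2015.

\bibitem{stengle} G. Stengle, Integral solution of Hilbert's seventeenth problem, Math. Ann. {\bf 246} (1979), 33--39.

\bibitem{tgd} I. Tobasco, D. Goluskin and C.R. Doering, Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems, Phys. Lett. A {\bf 382} (2018), 382--386.

\end{thebibliography}

\end{document}
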